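\documentclass[twoside,10pt]{article}
\usepackage[a4paper,scale=.79,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tod}{\stackrel{d}{\to}}

\title{On the profile of trees with edge lengths and of tree-like graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The profile of a rooted structure counts its vertices at each distance from the root.
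Aldous conjectured, and Drmota and Gittenberger proved, that the profile of a large critical
Galton--Watson tree converges to the local time of the Brownian excursion.
We solve the corresponding problem for trees whose edges have lengths. For every critical
Crump--Mode--Jagers tree with finite offspring variance and finite mean age at childbearing,
conditioned on its size, the profile converges uniformly on the whole half-line.
The lengths may be lattice or not and may depend in any way on the family in which they occur,
and their first moment cannot be dispensed with.
This gives the limit of the profile and of the width for uniform random graphs from subcritical
classes, such as series-parallel and outerplanar graphs, for multitype Galton--Watson trees,
and for random channel networks.
These results follow from a theorem on trees with prescribed degrees and lengths. That theorem also
covers large degrees, where the limit of the width involves the supremum of a renewal sequence.
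\end{abstract}
\medskip

\noindent\emph{Keywords:} Crump--Mode--Jagers process; subcritical graph class; exchangeable increments;
Lamperti transform; renewal equation.
\medskip

\noindent\emph{AMS subject classifications:} 05C80; 60F17; 60G09; 60J80; 60K05

\section{Introduction and statement of the results}

Many objects that are studied through trees come with edges of unequal lengths.
In a population with overlapping generations, the length of an edge is the age of the mother when the child
is born. In a river network it is the length of a link. A graph with small $2$-connected blocks is a tree in
which crossing a block takes a variable number of steps. In each case the \emph{profile}, the number of
vertices at a given distance from the root, is a basic observable: it is the birth curve, the width function
of hydrology, or the size of a sphere. Its maximum is called the \emph{width}.

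For unit lengths the profile is well understood. Aldous \cite{Ald} conjectured that the rescaled profile of
a critical Galton--Watson tree with finite variance, conditioned on its size, converges to the local time of
the normalized Brownian excursion. Drmota and Gittenberger \cite{DG} proved this by analytic methods.
Kersting \cite{Ker} gave a probabilistic proof that covers stable offspring laws, and Angtuncio and
Uribe Bravo \cite{AU} treated trees with a given degree sequence.

For unequal lengths, the known results concern the macroscopic geometry. Scaling limits of heights or
distances are available for trees with independent lengths \cite{DKW}, Crump--Mode--Jagers forests \cite{SS},
multitype trees \cite{Mie,ABST}, and random graphs from subcritical classes \cite{PSW}.
For a structure of size $n$, such limits can count the vertices in a range of $\eps\sqrt n$ consecutive distances.
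They do not determine the size of one sphere, nor the width.
Finite-dimensional limits for the size of a critical population conditioned to survive are given in \cite{Sag},
but these do not control its maximum either. Troutman and Karlinger \cite{TK} found the expected width of a
random channel network with exponential link lengths, for which the profile is a Markov chain.
Devroye and Janson \cite{DJ} proved a local limit theorem for centered displacements, which have another scale
and another limit. As far as we know, the analogue of Aldous's conjecture has remained open for general lengths,
and in particular for multitype trees and for subcritical graph classes. We prove it here, assuming only a first
moment of the lengths.

We now define the model. Time is measured in a group $\G$, which is either $\Z$ or $\R$, and $\lambda$ is
counting measure or Lebesgue measure accordingly. We put $[t]=\lfloor t\rfloor$ in the first case and $[t]=t$ in
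the second. A probability measure on $\G_+=\G\cap[0,\infty)$ is \emph{aperiodic} if the closed group generated
by its support is $\G$. After a change of units, every law on $[0,\infty)$ other than $\delta_0$ is aperiodic for one
of the two choices of $\G$.

\begin{definition}
A \emph{life} is a finite, possibly empty, sequence in $\G_+$. Consider $n$ lives
$(\ell_{i1},\dots,\ell_{i\xi_i})$, $1\le i\le n$, with $\sum_i\xi_i=n-1$, and put $\nu_i=\sum_j\delta_{\ell_{ij}}$.
For $j\le \xi_i$, we call $(i,j)$ a \emph{slot} with \emph{owner} $i$ and \emph{length} $\ell_{ij}$.
The \emph{tree with these lives}, $T_n$, is uniform among the rooted plane trees on $\{1,\dots,n\}$ in which
each $i$ has $\xi_i$ children. The $j$th child of $i$ \emph{occupies} the slot $(i,j)$.
The \emph{birth time} $S_i$ is the total length of the slots on the path from the root to $i$.
\end{definition}

The \emph{cumulative profile} and the \emph{profile} of $T_n$ are
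\[
C_n(t)=\#\{i:S_i\le t\}\qquad\text{and}\qquad Z_n^f(t)=\sum_i f(t-S_i),\quad t\in\G .
\]
Here $f\ge0$ is a fixed continuous function on $\G$ with compact support and $\int f\,d\lambda=1$.
When $\G=\Z$ and $f=\ind_{\{0\}}$, $Z^f_n(k)$ is the number of vertices at distance exactly $k$ from the root.

\begin{example}[Crump--Mode--Jagers trees]\label{exCMJ}
Start from one ancestor and give each individual an independent copy of a random life $(\ell_1,\dots,\ell_\xi)$,
which lists its ages at the births of its children. No independence is assumed within a life.
Each individual also carries a \emph{characteristic}, a random c\`adl\`ag function $\varphi\ge0$ on $[0,\infty)$,
which we extend by zero to negative ages. It may depend on the life, and the pairs (life, characteristic) are i.i.d.
The population counted by the characteristic is
\[
Z^\varphi(t)=\sum_i\varphi_i(t-S_i).
\]
For instance, if $\varphi$ is the indicator of the life span, then $Z^\varphi(t)$ is the number of individuals alive
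at time $t$. Conditioned on its size, this tree is a mixture of trees with given lives.
\end{example}

\begin{example}[Graphs with prescribed blocks]\label{exGraphs}
Let $\mathscr B$ be a class of $2$-connected graphs, possibly including the single edge, that is closed under
isomorphism. Let $\mathscr B_k$ be the set of its members on $\{1,\dots,k\}$ and $B(y)=\sum_k|\mathscr B_k|y^k/k!$.
Let $\mathsf G_n$ be uniform among the connected graphs on $\{1,\dots,n\}$ with all their blocks in $\mathscr B$.
We assume that
\begin{equation}\label{eqBlock}
yB''(y)=1\quad\text{and}\quad B'''(y)<\infty\qquad\text{for some }y>0 .
\end{equation}
The class is called \emph{subcritical} if such a $y$ exists strictly inside the disc of convergence of $B$.
Cacti, outerplanar graphs and series-parallel graphs are subcritical; see \cite{PSW}.
Root $\mathsf G_n$ at vertex $1$. The children of a vertex $v$ are the other vertices of the blocks that hang from $v$,
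and their distances to $v$ form the life of $v$. Birth times are then graph distances to the root.
\end{example}

\begin{example}[Multitype trees]\label{exMulti}
Consider a Galton--Watson tree with finitely many types and a root of type $1$. Assume that the offspring numbers
have finite second moments, that it is not the case that every individual has exactly one child, and that the mean
matrix $\mathsf M$ is primitive with Perron eigenvalue $1$. Let $(a_j)$ be a positive left eigenvector of $\mathsf M$.
The individuals of type $1$ form a Crump--Mode--Jagers tree, in which the length of an edge is the number of
generations that it spans.
\end{example}

Our main theorem concerns a deterministic array of lives, with one row for each $n$ in an infinite set of integers.
We omit the row from the notation, and we number the lives so that $\xi_1\ge\xi_2\ge\cdots$.
The hypotheses involve constants $b_n>0$.
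\begin{description}
\item[Scale] $b_n/n\to0$ and $n=O(b_n^2)$.
\item[Degrees] $\xi_i/b_n\to\beta_i$ for every $i$, and $b_n^{-2}\sum_i\xi_i(\xi_i-1)\to\sigma^2+\sum_i\beta_i^2<\infty$,
where $\sigma\ge0$. Moreover, $\sigma>0$ or $\sum_i\beta_i=\infty$.
\item[Lengths] $F_n=n^{-1}\sum_i\nu_i$ converges weakly to an aperiodic law $F$ with finite mean $\mu$, and
$\int x\,F_n(dx)\to\mu$.
\item[Large families] There is a law $G$ on $\G_+$ such that $\nu_i/b_n\to\beta_iG$ weakly for every $i$. Moreover,
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\ b_n^{-2}\sum_i\nu_i\big((L,\infty)\big)^2=0 .
\]
\end{description}

List the vertices as $\pi(1),\dots,\pi(n)$ in order of birth, breaking ties as in Subsection \ref{subsecWalk}.
The \emph{chronological walk} and its rescaled version are
\[
W_m=1+\sum_{j\le m}(\xi_{\pi(j)}-1)\qquad\text{and}\qquad X_n(x)=W_{\lfloor nx\rfloor}/b_n,\quad 0\le x\le1 .
\]
We will see that $W$ has the law of the breadth-first walk of a uniform plane tree with the same degrees.
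The next result is therefore \cite[Proposition 1]{AU}, which rests on work of Kallenberg \cite{Kal} and Bertoin \cite{Ber}.

\begin{proposition}\label{propWalk}
Assume \textbf{Scale} and \textbf{Degrees}. Let
\[
Y(x)=\sigma B^{\mathrm{br}}(x)+\sum_i\beta_i\big(\ind_{\{V_i\le x\}}-x\big),\qquad 0\le x\le 1,
\]
where the Brownian bridge $B^{\mathrm{br}}$ and the uniform variables $V_i$ are independent.
Almost surely, there is a single time $\rho$ at which $Y(\rho)$ or $Y(\rho-)$ equals $\inf Y$, and $Y$ is continuous
at $\rho$. Furthermore, $X_n\tod X$ in the Skorokhod topology, where $X(x)=Y(\rho+x \bmod 1)-Y(\rho)$.
\end{proposition}

Thus $X$ has no negative jumps, it vanishes continuously at $0$ and $1$, and it is bounded away from zero on
compact subsets of $(0,1)$. We write $\Delta X(x)=X(x)-X(x-)$, with $X(0-)=0$. Define the Lamperti time change
\[
\tau(x)=\mu\int_0^x\frac{du}{X(u)},\qquad c(t)=\inf\{x\in[0,1]:\tau(x)>t\},\qquad\inf\emptyset=1 .
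\]
Let $H=\sum_{k\ge0}F^{*k}$ be the renewal measure of $F$, and put
\[
\kappa_f=\sup_{a\in\G}\,(f*G*H)(a).
\]
The function $f*H$ is bounded, and it tends to $1/\mu$ at $+\infty$ by the renewal theorem.
Hence $1/\mu\le\kappa_f<\infty$.

\begin{theorem}\label{thmMain}
Assume \textbf{Scale}, \textbf{Degrees}, \textbf{Lengths} and \textbf{Large families}. Then $\tau$ is almost surely
finite on $[0,1)$, and the following convergences in distribution hold jointly with $X_n\tod X$.
\begin{enumerate}
\item $n^{-1}C_n(n\cdot/b_n)\to c$, uniformly on $[0,\infty)$.
\item $b_n^{-1}Z_n^f([n\cdot/b_n])\to\mu^{-1}X\circ c$ in $L^1(0,\infty)$. If $\beta_1=0$, the convergence is uniform
on $[0,\infty)$.
\item The width satisfies
\[
\frac1{b_n}\sup_{t\in\G}Z_n^f(t)\ \to\ \sup_{0\le x\le1}\Big(\frac{X(x-)}{\mu}+\kappa_f\,\Delta X(x)\Big).
\]
\end{enumerate}
\end{theorem}

For unit lengths, the profile is shown to converge in the Skorokhod topology in \cite[Theorem 1]{AU}.
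That theorem does not require $n=O(b_n^2)$, but it requires $1/X$ to be integrable near $1$, which we do not assume.

Mixing over the lives gives the announced form of Aldous's conjecture. Let $\ex$ be the normalized Brownian
excursion, and let $(\mathcal L(t),t\ge0)$ be the continuous density of its occupation measure.
In conditioned models, $n$ runs through the sizes that have positive probability.

\begin{theorem}\label{thmCMJ}
In Example \ref{exCMJ}, assume that $\E\xi=1$, that $\sigma^2=\operatorname{Var}\xi\in(0,\infty)$, and that
$F=\E\sum_j\delta_{\ell_j}$ is aperiodic with finite mean $\mu$. Assume that $\psi(a)=\sup_{s\ge a}\varphi(s)$
satisfies $\E\psi(0)^2<\infty$ and $\E\int_0^\infty\psi(a)\,da<\infty$, and put $m_\varphi=\E\int\varphi\,d\lambda$.
Then, conditionally on a total progeny of $n$,
\[
\Big(\frac{Z^\varphi([t\sqrt n])}{\sqrt n},\ t\ge0\Big)\tod
\Big(\frac{m_\varphi\sigma}{2\mu}\,\mathcal L\Big(\frac{\sigma t}{2\mu}\Big),\ t\ge0\Big)
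\]
uniformly on $[0,\infty)$, and $n^{-1/2}\sup_{t\in\G}Z^\varphi(t)\tod(m_\varphi\sigma/\mu)\max\ex$.
\end{theorem}

The condition $\mu<\infty$ is necessary: if it fails, the proportion of individuals born by time $t\sqrt n$ tends
to zero for every $t$ (see Subsection \ref{subsecCMJ}). On the other hand, it is too weak for the tree to converge
in the Gromov--Hausdorff sense. With independent lengths whose tail is $x^{-\gamma}$, $1<\gamma<2$, the longest
edge is already of order $n^{1/\gamma}$.

As a first application, take a uniform binary channel network with $N$ sources, whose $n=2N-1$ links have i.i.d.\
positive lengths with finite mean. A link of length $\ell$ is an individual with $\varphi=\ind_{[0,\ell)}$ and with
either no children or two children born at age $\ell$. Then $\sigma=1$ and $m_\varphi=\mu$. So the peak of the width
function, divided by $\sqrt{2N}$, converges in law to $\max\ex$, whatever the law of the lengths.
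The other two examples give the following results.

\begin{corollary}\label{corGraphs}
In Example \ref{exGraphs}, let $Z_n(k)$ be the number of vertices of $\mathsf G_n$ at distance $k$ from vertex $1$, and put
\[
\sigma^2=1+y^2B'''(y),\qquad
\mu=\sum_{k\ge2}\frac{y^{k-1}}{(k-2)!}\sum_{\mathsf K\in\mathscr B_k}d_{\mathsf K}(1,2).
\]
Then $n^{-1/2}Z_n(\lfloor t\sqrt n\rfloor)\tod\frac{\sigma}{2\mu}\mathcal L(\frac{\sigma t}{2\mu})$, uniformly in $t\ge0$.
Moreover, $n^{-1/2}\max_kZ_n(k)$ converges to $(\sigma/\mu)\max\ex$ in law and with all its moments. In particular,
\[
\E\max_kZ_n(k)\sim\frac\sigma\mu\sqrt{\frac{\pi n}2}.
\]
\end{corollary}

\begin{corollary}\label{corMulti}
In Example \ref{exMulti}, the tree of individuals of type $1$ has offspring variance $\sigma^2\in(0,\infty)$ and
$\mu<\infty$. Condition on there being $n$ individuals of type $1$, and let $Z_{n,j}(k)$ be the number of individuals
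of type $j$ in generation $k$. Then, jointly in $j$ and uniformly in $t\ge0$,
\[
\frac{Z_{n,j}(\lfloor t\sqrt n\rfloor)}{\sqrt n}\tod\frac{a_j}{a_1}\,\frac{\sigma}{2\mu}\,
\mathcal L\Big(\frac{\sigma t}{2\mu}\Big).
\]
\end{corollary}

When the variance is infinite, the formula for the width involves more than the mean length.

\begin{corollary}\label{corStable}
Consider a Galton--Watson tree conditioned to have $n$ vertices. Assume that its offspring law is critical and
aperiodic, with a regularly varying tail of index $-\alpha$, where $1<\alpha<2$. Give its edges i.i.d.\ positive integer
lengths, independent of the tree, with an aperiodic law $F$ of finite mean $\mu$. Let $Z_n(k)$ be the number of vertices at
distance $k$ from the root. Choose $b_n$ so that $X_n$ converges to the normalized $\alpha$-stable excursion $X$. Then
\[
\frac1{b_n}\max_kZ_n(k)\tod\sup_{0\le x\le1}\Big(\frac{X(x-)}\mu+\kappa\,\Delta X(x)\Big),
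\qquad\text{where }\kappa=\sup_{k\ge1}H(\{k\}).
\]
\end{corollary}

For lengths uniform on $\{1,2\}$, we have $1/\mu=2/3$ and $\kappa=3/4$. Just after the birth of a vertex of large
degree, the profile overshoots its new level before settling down. This is why the second part of
Theorem \ref{thmMain} is stated in $L^1$.

We end with an outline of the proof of Theorem \ref{thmMain}. With unit lengths, the profile solves the discrete
Lamperti equation $Z(k+1)=W_{C(k)}$, on which \cite{Ker} and \cite{AU} rely. With general lengths there is no such
equation. What remains true is that $W_{C_n(t)}$ is the number $Q_n(t)$ of edges that straddle time $t$.
In a bounded window of time, $O(b_n)$ vertices are born, and by exchangeability their lives obey a law of large numbers,
simultaneously in all windows. Every local limit of the birth times therefore solves a renewal equation on the whole
of $\G$. As in Feller's proof of the renewal theorem \cite[XI.2]{Fel}, the Choquet--Deny theorem identifies the
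solution. This gives $Z_n^f\approx Q_n/\mu$ away from the births of large families. The main estimate is a bound,
uniform in time and using only a first moment, on the edges that come from the remote past.

It follows that $c'=X\circ c/\mu$ while $0<c<1$. Since $X(0)=0$, this equation allows $c$ to wait at zero for an arbitrary
time. For unit lengths, \cite{AU} excludes the wait by a law-preserving rearrangement of subtrees. We use a different
symmetry, the exchange of the root with a leaf, together with the coding of Foata and Fuchs \cite{FF}.

Section \ref{secExch} contains the estimates that come from exchangeability. Section \ref{secRoot} excludes the initial
wait. Section \ref{secLimits} analyzes subsequential limits and proves Theorem \ref{thmMain}.
Section \ref{secExamples} proves Theorem \ref{thmCMJ} and the corollaries.
The four hypotheses are in force in Sections \ref{secExch}--\ref{secLimits}, where we write $b=b_n$.

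\section{Preliminary results on exchangeable lives}\label{secExch}

\subsection{The chronological walk}\label{subsecWalk}

Let $\pi(1)$ be the root. Given $\pi(1),\dots,\pi(m)$, call a slot \emph{pending} if its owner is among these vertices
and its occupant is not. There are $W_m$ pending slots. If $m<n$, select the pending slot $(i,j)$ with the least value of
$S_i+\ell_{ij}$. Ties are broken by the rank $\pi^{-1}(i)$ and then by $j$. Let $\pi(m+1)$ be the occupant of the selected slot.
The sequence $S_{\pi(m)}$ is nondecreasing, so that
\begin{equation}\label{eqQ}
Q_n(t):=\sum_{i:S_i\le t}\nu_i\big((t-S_i,\infty)\big)=W_{C_n(t)}\qquad\text{for }t\ge0 .
\end{equation}
For $t<0$ the two sides are $0$ and $1$.

The selected slot is a function of $\pi(1),\dots,\pi(m)$. Hence $T_n\mapsto\pi$ is a bijection onto the permutations for
which $W_m\ge1$ for all $m<n$. This set does not depend on the lengths, so $W$ has the same law as for unit lengths,
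when it is the breadth-first walk. By the cycle lemma, exactly one cyclic shift of any permutation belongs to the set.
In particular, there are $(n-1)!$ trees.

We may therefore construct $T_n$ from independent uniform points $U_1,\dots,U_n$ of the circle $\R/\Z$, by letting $\pi$
be the unique admissible shift of their cyclic order. A \emph{run} is a set $K=\{\pi(m),\pi(m+1),\dots,\pi(m')\}$.
Its \emph{arc} $J$ goes forward from $U_{\pi(m)}$ to $U_{\pi(m')}$, so that $K=\{i:U_i\in J\}$.
The vertices born in an interval of time form a run. Since we will control all arcs at once, the position of the root
will not matter.

For numbers $a_i\ge0$ and an arc $J$ of length $|J|$, put
\[
\|a\|^2=\sum_ia_i^2\qquad\text{and}\qquad D_a(J)=\sum_ia_i\big(\ind_{\{U_i\in J\}}-|J|\big).
\]
We write $\{u\}\in[0,1)$ for the fractional part of $u$.

\begin{lemma}\label{lemMax}
\begin{enumerate}
\item[(i)] $\E\sup_J|D_a(J)|\le8\|a\|$.
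\item[(ii)] There is an absolute constant $A_0$ such that, for $0<\delta\le1/8$,
\[
\E\sup_{|J|\le\delta}D_a(J)^4\le A_0\Big(\sum_ia_i^4+\delta\|a\|^4\Big).
\]
\item[(iii)] If the functions $g_i:[0,1]\to[0,\infty)$ are nonincreasing, then
\[
\E\sup_u\sum_ig_i(\{u-U_i\})\le2\sum_i\int_0^1g_i(x)\,dx+16\Big(\sum_ig_i(0)^2\Big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For independent real random variables $\chi_i$,
\begin{equation}\label{eqSym}
\E\sup_v\Big|\sum_ia_i\big(\ind_{\{\chi_i\le v\}}-\p(\chi_i\le v)\big)\Big|\le4\|a\| .
\end{equation}
Indeed, by symmetrization the left side is at most $2\E\sup_v|\sum_i\eps_ia_i\ind_{\{\chi_i\le v\}}|$, with independent
random signs $\eps_i$. Condition on the $\chi_i$, sort them, and apply Doob's $L^2$ inequality.
Taking left limits gives the same bound with strict inequalities.

Identify the circle with $[0,1)$. Either $J$ or its complement is an interval, and $D_a(J^c)=-D_a(J)$.
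So \eqref{eqSym} implies (i).

For (ii), choose $\lceil1/\delta\rceil$ arcs of length $2\delta$ such that every arc of length at most $\delta$ lies in one
of them. The process $D_a([0,v])/(1-v)$ is a martingale, and
\[
\E D_a([0,2\delta])^4\le2\delta\sum_ia_i^4+12\delta^2\|a\|^4 .
\]
Apply Doob's $L^4$ inequality in each of the chosen arcs and add the results.

For (iii), put $a_i=g_i(0)$. Let $Y_i$ be the length of the interval $\{x:g_i(x)>a_iV_i\}$, where the $V_i$ are new independent
uniform variables on $[0,1]$. Then $g_i(x)\le a_i\p(Y_i\ge x)$ and $a_i\E Y_i=\int_0^1g_i$.
If $\{u-U_i\}\le Y_i$, then $u$ or $u+1$ lies in $[U_i,U_i+Y_i]$. So the expectation in (iii) is at most
\[
2\,\E\sup_{v\in\R}\sum_ia_i\big(\ind_{\{U_i\le v\}}-\ind_{\{U_i+Y_i<v\}}\big).
\]
The $i$th difference of indicators has mean at most $\E Y_i$. Two applications of \eqref{eqSym} finish the proof.
\end{proof}

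\subsection{Laws of large numbers in short windows}

Put $\delta_n=(b/n)^{1/2}$. Choose integers $h_n\to\infty$ so slowly that
\begin{equation}\label{eqHubs}
h_n^2\delta_n\to0\qquad\text{and}\qquad b^{-2}\sum_{i>h_n}\xi_i(\xi_i-1)\to\sigma^2 .
\end{equation}
The vertices $i\le h_n$ are the \emph{hubs}. Call a deterministic array $a_i\ge0$ \emph{tame with mean $\bar a$} if
\[
\|a\|=O(b),\qquad\max_{i>h_n}a_i=o(b),\qquad n^{-1}\sum_ia_i\to\bar a .
\]
The constant array $1$ is tame, by \textbf{Scale}. Since $\sum_i\xi_i^2=O(b^2)$ and $\beta_i\to0$, the array $\xi_i$ is tame
with mean $1$. If $x$ is not an atom of $F$, the array $\nu_i([0,x])$ is tame with mean $F([0,x])$.

\begin{lemma}\label{lemLLN}
Fix $A>0$. With probability tending to one, no run of size at most $Ab$ contains two hubs. If $a$ is tame with mean $\bar a$, then
\[
\max_{K}\Big|\sum_{i\in K,\ i>h_n}a_i-\bar a\,|K|\Big|=o_\p(b),
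\]
where the maximum is over the runs of size at most $Ab$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemMax}(i) for the array $1$, the arcs of these runs satisfy $n|J|\le Ab+O_\p(b)$, uniformly.
So with probability tending to one they all have length at most $\delta_n$. The probability that two hubs lie within
distance $\delta_n$ on the circle is at most $h_n^2\delta_n\to0$.

Apply Lemma \ref{lemMax}(ii) to the arrays $1$ and $a_i\ind_{\{i>h_n\}}$. In both cases the bound is $o(b^4)$.
Hence, uniformly over our runs,
\[
|K|=n|J|+o_\p(b)\qquad\text{and}\qquad\sum_{i\in K,\ i>h_n}a_i=|J|\sum_{i>h_n}a_i+o_\p(b).
\]
Finally, $\sum_{i\le h_n}a_i=O(h_nb)=o(n)$, so $n^{-1}\sum_{i>h_n}a_i\to\bar a$.
\end{proof}

The next lemma shows that bounded windows of time give runs of this size.

\begin{lemma}\label{lemBound}
There is a tight sequence $(M_n)$ with the following property. For every $d\ge1$ and every closed time interval of length $d$,
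the run of vertices born in that interval has size at most $M_ndb$, and its arc has length at most $M_ndb/n$.
\end{lemma}

\begin{proof}
Since $F\ne\delta_0$, there are $w>0$ and $\theta<1$ such that $F_n([0,w])\le\theta$ for large $n$.
Let $D$ and $D'$ be the suprema in Lemma \ref{lemMax}(i) for the arrays $1$ and $\nu_i([0,w])$. Both are $O_\p(b)$, and
so is $\max W$, by Proposition \ref{propWalk}.

Let $K$ be the run born in $(t,t+w]$, assumed nonempty, and let $J$ be its arc. A member of $K$ other than the root occupies
either a slot counted by $Q_n(t)$, or a slot of length at most $w$ whose owner is in $K$. By \eqref{eqQ},
\[
n|J|-D\le|K|\le1+\max W+\theta n|J|+D' .
\]
Thus $n|J|=O_\p(b)$ and $|K|=O_\p(b)$, uniformly in $t$. A closed interval of length $d$ is covered by at most $d/w+2$
such windows, which gives the bound on the size. The bound on the arc follows because $n|J|\le|K|+D$ for every run.
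\end{proof}

\subsection{The contribution of the remote past}

\begin{lemma}\label{lemPast}
Let $\psi_i:[0,\infty)\to[0,\infty)$ be a deterministic array of nonincreasing functions such that
\begin{equation}\label{eqPsi}
\lim_{L\to\infty}\limsup_{n\to\infty}\Big(\frac1n\sum_i\int_L^\infty\psi_i(a)\,da+\frac1{b^2}\sum_i\psi_i(L)^2\Big)=0 .
\end{equation}
Put
\[
R_n^\psi(L)=\frac1b\sup_{t\in\R}\sum_{i:S_i\le t-L}\psi_i(t-S_i).
\]
Then $\lim_{L\to\infty}\limsup_{n\to\infty}\p(R_n^\psi(L)>\eps)=0$ for every $\eps>0$.
\end{lemma}

\begin{proof}
Fix $M>0$ and $L\ge1$, and work on the event $\{M_n\le M\}$. Given $t\ge0$, let $u=U_{\pi(C_n(t))}$ be the position of the last
vertex born by time $t$. If $S_i\le t-L$, then Lemma \ref{lemBound}, applied to $[S_i,t]$, gives $\{u-U_i\}\le M(t-S_i)b/n$. Therefore
\[
\psi_i(t-S_i)\le g_i(\{u-U_i\}),\qquad\text{where }g_i(x)=\psi_i\Big(\max\Big(L,\frac{nx}{Mb}\Big)\Big).
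\]
The functions $g_i$ are deterministic and nonincreasing, and
\[
\int_0^1g_i\le\frac{Mb}n\Big(L\psi_i(L)+\int_L^\infty\psi_i\Big)\le\frac{2Mb}n\int_{L/2}^\infty\psi_i .
\]
Lemma \ref{lemMax}(iii) now gives
\[
\E\big[R_n^\psi(L);\,M_n\le M\big]\le\frac{4M}n\sum_i\int_{L/2}^\infty\psi_i+\frac{16}b\Big(\sum_i\psi_i(L)^2\Big)^{1/2}.
\]
Use Markov's inequality, and let $n$, then $L$, then $M$ tend to infinity.
\end{proof}

We write $R_n(L)$ for $R_n^\psi(L)$ when $\psi_i(a)=\nu_i((a,\infty))$. Thus $bR_n(L)$ bounds the number of edges that straddle
any given time and started at least $L$ units earlier. In this case \eqref{eqPsi} holds. Its second term is controlled by
\textbf{Large families}. Its first term is $\int(x-L)^+F_n(dx)$, which converges to $\int(x-L)^+F(dx)$ by \textbf{Lengths}.

\section{Asymptotic thickness at the root}\label{secRoot}

The rescaled time at which a proportion $x\in(0,1)$ of the vertices has been born is
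\[
\tau_n(x)=\frac bn\,S_{\pi(\lceil nx\rceil)} .
\]
This section shows that the population starts to grow at once.

\begin{proposition}\label{propRoot}
For every $\eps>0$, $\lim_{x\downarrow0}\limsup_{n\to\infty}\p(\tau_n(x)>\eps)=0$.
\end{proposition}

We use the coding of Foata and Fuchs \cite{FF}, which Blanc-Renaudie \cite{BR} applied to scaling limits of trees with given degrees.
Let $v_1,\dots,v_p$ be the leaves, in the order of their labels. List the slots on the path from the root to $v_1$.
Then list the new slots on the path from the root to $v_2$, and so on. Call a slot a \emph{repeat} if its owner also owns an
earlier slot of the list. The repeats are exactly the first slots of the second and later paths, so the list determines the tree.
There are $(n-1)!$ trees and $n-1$ slots. Hence the list is a uniform ordering of the slots.

Let $N_k$ be the number of edges of the subtree spanned by the root and $v_1,\dots,v_k$. For $k<p$, the $k$th repeat is in
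position $N_k+1$.

\begin{lemma}\label{lemRepeats}
We have $p\to\infty$, and for every $\eta>0$,
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\p(N_k+1>\eta kn/b)=0 .
\]
\end{lemma}

\begin{proof}
Let $m=\lfloor\eta kn/b\rfloor$, and let $A_i$ be the number of slots owned by $i$ among the first $m$.
The vector $(A_i)$ is multivariate hypergeometric, and these $m$ slots contain $\sum_i(A_i-1)^+$ repeats.
The whole list contains $p-1$ repeats. So both claims follow if $\sum_i(A_i-1)^+\ge k$ with a probability that tends to one
as $n\to\infty$ and then $k\to\infty$.

Suppose that $\sum_i\beta_i=\infty$. Choose $I$ with $\beta_1+\dots+\beta_I\ge3/\eta$, and take $k\ge I$.
The hypergeometric variable $A_1+\dots+A_I$ has a mean that converges to a limit of at least $3k$, and its variance is at most its mean.
By Chebyshev's inequality, it is at least $2k$ with probability at least $1-3/k-o(1)$. On that event there are at least $2k-I\ge k$ repeats.

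Suppose that $\sigma>0$, and let $\Sigma=\#\{i>h_n:A_i\ge2\}$, which is at most the number of repeats. We have
$\binom{A_i}2-2\binom{A_i}3\le\ind_{\{A_i\ge2\}}\le\binom{A_i}2$. By \eqref{eqHubs} and $\max_{i>h_n}\xi_i=o(b)$,
\[
\sum_{i>h_n}\E\binom{A_i}2=\frac{m(m-1)}{(n-1)(n-2)}\sum_{i>h_n}\binom{\xi_i}2\to\frac{\sigma^2\eta^2k^2}2,
\qquad
\sum_{i>h_n}\E\binom{A_i}3\le\sum_{i>h_n}\Big(\frac{m\xi_i}{n-1}\Big)^3\to0 .
\]
So $\E\Sigma\to\sigma^2\eta^2k^2/2$. The multivariate hypergeometric law is negatively associated \cite{JP}, which gives
$\operatorname{Var}\Sigma\le\E\Sigma$. Chebyshev's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propRoot}]
Fix $\eta\in(0,1)$. By Lemma \ref{lemRepeats}, we can fix $k$ such that, for large $n$, we have
$N_k+1\le m:=\lfloor\eta kn/b\rfloor$ with probability at least $1-\eta$.

\emph{One of $v_1,\dots,v_k$ is few edges away from the root.}
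Join a new vertex $v_0$ to the root, and forget the order of the children. The resulting unrooted tree is uniform among the labelled
trees in which $v_0$ has degree $1$ and each $i$ has degree $\xi_i+1$. Indeed, each such tree arises in $\prod_i\xi_i!$ ways.
Its law is therefore invariant under permutations of $v_0,\dots,v_k$. Let $d_j$ be the number of edges between $v_j$ and the
nearest of the other $k$ of these vertices. The subtree that they span has $N_k+1$ edges, and a closed walk around it visits
them all in $2(N_k+1)$ steps. Hence $\sum_{j=0}^kd_j\le2(N_k+1)$, and by symmetry
\[
\E\frac{d_0}{N_k+1}\le\frac2{k+1}.
\]
By Markov's inequality, $d_0\le2\eta^{-1/2}(N_k+1)/k$ with probability at least $1-\sqrt\eta$. So, for large $n$,
\begin{equation}\label{eqClose}
\p\big(N_k+1\le m\ \text{ and }\ d_0\le2\sqrt\eta\,n/b\big)\ge1-2\sqrt\eta .
\end{equation}

\emph{That leaf is born early.}
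Let $\Lambda(s)$ be the total length of the first $s$ slots of the list. These lengths are sampled without replacement from
the law $\frac n{n-1}F_n$. By \textbf{Lengths}, these laws are uniformly integrable and their means tend to $\mu$.
Since $n/b\to\infty$, truncation and Chebyshev's inequality give $\Lambda(\lfloor un/b\rfloor)=\mu un/b+o_\p(n/b)$ for each $u\ge0$.
By monotonicity,
\[
\max_{s\le m}|\Lambda(s)-\mu s|=o_\p(n/b).
\]
The path from the root to any of $v_1,\dots,v_k$ is a union of at most $k$ intervals of the first $N_k$ positions of the list.
On the event in \eqref{eqClose} we thus have $\min_{1\le j\le k}S_{v_j}\le\mu d_0+o_\p(n/b)$.

\emph{A positive proportion of the vertices precedes that leaf.}
The rule defining $\pi$ does not use the labels of the leaves. So the probability that $v_j$ belongs to the run
$\{\pi(1),\dots,\pi(\lceil nx\rceil)\}$ is the expected proportion of the leaves that lie in this run.
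Apply Lemma \ref{lemMax}(i) to the array $1$ and to the indicator of the leaves. Since $p\to\infty$, this proportion tends to $x$
in probability. If none of $v_1,\dots,v_k$ is in the run, then $S_{\pi(\lceil nx\rceil)}\le\min_{1\le j\le k}S_{v_j}$. Altogether,
\[
\limsup_{n\to\infty}\p\big(\tau_n(x)>3\mu\sqrt\eta\big)\le2\sqrt\eta+kx .
\]
Let $x\downarrow0$ and then $\eta\downarrow0$.
\end{proof}

\section{Deterministic analysis of subsequential limits}\label{secLimits}

Let $\mathscr D$ be a countable dense subset of $(0,\infty)$ that contains no atom of $F$. By the theorems of Prokhorov and Skorokhod,
every subsequence has a further subsequence along which the trees can be coupled so that the following hold almost surely.
\begin{enumerate}
\item[(a)] $X_n\to X$ in the Skorokhod topology, and $(M_n)$ is bounded.
\item[(b)] For every integer $A$ and all large $n$, no run of size at most $Ab$ contains two hubs. For every integer $A$, the maximum in
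Lemma \ref{lemLLN} is $o(b)$ for the array $\xi_i$ and for each of the arrays $\nu_i([0,x])$, $x\in\mathscr D$.
\item[(c)] $R_n(L)\to R(L)\in[0,\infty]$ for every integer $L\ge1$, and $R(L)\to0$ as $L\to\infty$.
\item[(d)] $\tau_n(x)\to\tau_\infty(x)\in[0,\infty]$ for every rational $x\in(0,1)$, and $\tau_\infty(x)\to0$ as $x\downarrow0$.
\end{enumerate}
For the last assertions of (c) and (d), Lemma \ref{lemPast} and Proposition \ref{propRoot} give convergence in probability, and
monotonicity makes it almost sure. It is enough to prove that the convergences of Theorem \ref{thmMain} hold almost surely in this coupling.
For the rest of the section we fix an outcome that satisfies (a)--(d) and for which $X$ has the properties listed after Proposition \ref{propWalk}.

\subsection{The renewal equation and local limits of the profile}

Put
\[
z_-(x)=X(x-)/\mu\qquad\text{and}\qquad z_+(x)=z_-(x)+\kappa_f\Delta X(x).
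\]

\begin{proposition}\label{propLocal}
Let $t_n\in\G$ satisfy $C_n(t_n)/n\to x$, possibly along a subsequence. Then every limit point of $Z_n^f(t_n)/b$ lies in $[z_-(x),z_+(x)]$.
If moreover $t_n=S_{i_n}+a$, where $a\in\G$ is fixed and $\xi_{i_n}/b$ has a positive limit, then
\[
Z_n^f(t_n)/b\to z_-(x)+(f*G*H)(a)\,\Delta X(x).
\]
\end{proposition}

\begin{proof}
Define measures on $\G$ and on $\G\times\G_+$ by
\[
\zeta_n=\frac1b\sum_i\delta_{S_i-t_n}\qquad\text{and}\qquad\Gamma_n=\frac1b\sum_i\delta_{S_i-t_n}\otimes\nu_i .
\]
We may pass freely to subsequences. By (a) and Lemma \ref{lemBound}, the masses $\zeta_n([y,y+1])$ are bounded uniformly in $n$ and $y$.
So we may assume that $\zeta_n$ converges vaguely to a measure $\zeta$ that is translation bounded, in the sense that $\sup_y\zeta([y,y+1])<\infty$.

By (b), any bounded window around $t_n$ contains the birth of at most one hub when $n$ is large. By considering the hub born closest to $t_n$,
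we may assume that one of two cases occurs.
\begin{enumerate}
\item[(I)] There are hubs $i_n$ with $S_{i_n}-t_n\to s\in\G$ and $\xi_{i_n}/b\to\beta>0$. Since $\beta_i\to0$, the indices $i_n$ are bounded,
and hence $\nu_{i_n}/b\to\beta G$.
\item[(II)] The hubs born in any bounded window around $t_n$ have $o(b)$ children. In this case we put $\beta=0$ and $s=0$.
\end{enumerate}
Let $I\subset\R$ be a bounded interval whose endpoints are neither atoms of $\zeta$ nor equal to $s$. The vertices born in $t_n+I$ form a run of
size $b\zeta(I)+o(b)$. By (b), for $x'\in\mathscr D\cup\{\infty\}$, the contribution of the non-hubs to $\Gamma_n(I\times[0,x'])$ tends to $\zeta(I)F([0,x'])$.
This holds for every such interval. Therefore
\begin{equation}\label{eqGamma}
\Gamma_n\to\Gamma:=\zeta\otimes F+\beta\,\delta_s\otimes G\qquad\text{weakly on }I\times[0,\infty).
\end{equation}

\emph{The equation for $\zeta$.}
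Let $g\ge0$ be continuous on $\G$, with support in $(-A,A)$. Every vertex except the root occupies exactly one slot, so
\[
\int g\,d\zeta_n=\int g(y+\ell)\,\Gamma_n(dy,d\ell)+O(1/b).
\]
The region $y\ge A$ contributes nothing. A slot that contributes from the region $y\le-A-L$ straddles the time $t_n-A$ and starts at least $L$ units
before it. So this region contributes at most $\|g\|_\infty R_n(L)$. Apply \eqref{eqGamma} on an interval containing $[-A-L,A]$, and let $n\to\infty$
and then $L\to\infty$. By (c) we obtain $\int g\,d\zeta=\int g(y+\ell)\,\Gamma(dy,d\ell)$. In other words,
\begin{equation}\label{eqRenewal}
\zeta=\zeta*F+\beta\,\delta_s*G .
\end{equation}

\emph{Its solution.}
The renewal measure $H$ is translation bounded, so $\beta\,\delta_s*G*H$ is a translation bounded solution of \eqref{eqRenewal}.
Let $\vartheta=\zeta-\beta\,\delta_s*G*H$. For continuous $g$ with compact support, the function $u=g*\vartheta$ is bounded and continuous on $\G$, and $u=u*F$.
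The Choquet--Deny theorem \cite{CD} says that such a function is invariant under translation by every point of the support of $F$.
As $F$ is aperiodic, $u$ is constant. Hence $\vartheta$ is translation invariant, and for some real $z$,
\begin{equation}\label{eqSolution}
\zeta=z\lambda+\beta\,\delta_s*G*H .
\end{equation}

\emph{The value of $z$.}
Fix $r\in\G$ with $r<s$. By \eqref{eqSolution}, $\Gamma=z\lambda\otimes F$ on the region $y<s$. We have
\[
Q_n(t_n+r)/b=\Gamma_n\big(\{(y,\ell):y\le r<y+\ell\}\big),
\]
and the part with $y\le r-L$ is at most $R_n(L)$. The boundary of this set in $\G\times\G_+$ is $\Gamma$-null; it is empty when $\G=\Z$.
So \eqref{eqGamma} and (c) give
\[
Q_n(t_n+r)/b\to z\int_{\G_+}F\big((a,\infty)\big)\,\lambda(da)=z\mu .
\]
Put $x_n=C_n(t_n+r)/n$. Then $x_n\to x$ by Lemma \ref{lemBound}, and $X_n(x_n)\to z\mu$ by \eqref{eqQ}.

We now use two standard properties of Skorokhod convergence \cite[Proposition 3.6.5]{EK}. First, the limit of $X_n(x_n)$ must be $X(x-)$ or $X(x)$.
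Second, suppose that $x_n<x_n'\to x$ and that the jump of $X_n$ at $x_n'$ has a positive limit. Then that limit is $\Delta X(x)$, and $X_n(x_n)\to X(x-)$.
In case (I), the second property applies with $x_n'=\pi^{-1}(i_n)/n$. It gives $\beta=\Delta X(x)$ and $z=z_-(x)$.

Finally, \eqref{eqSolution} yields
\[
Z_n^f(t_n)/b=\int f(-y)\,\zeta_n(dy)\to z+\beta\,(f*G*H)(-s).
\]
In case (II) the limit is $X(x-)/\mu$ or $X(x)/\mu$, and both lie in $[z_-(x),z_+(x)]$ because $\kappa_f\ge1/\mu$.
In case (I) the limit is $z_-(x)+(f*G*H)(-s)\Delta X(x)$, which also lies in that interval.
Under the additional assumption of the proposition we are in case (I), with $s=-a$.
\end{proof}

\subsection{The Lamperti time change and convergence of profiles}

\begin{proof}[Proof of Theorem \ref{thmMain}]
\emph{The cumulative profile.}
Fix $0<x<y<1$, and let $I_n=\G\cap[S_{\pi(\lceil nx\rceil)},S_{\pi(\lceil ny\rceil)})$. Each vertex contributes total mass one to $Z_n^f$, within a bounded
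distance of its birth time. Only $O(b)$ vertices are born within a bounded distance of the endpoints of $I_n$. Hence
\[
\int_{I_n}Z_n^f\,d\lambda=n(y-x)+O(b),\qquad\text{while}\qquad\lambda(I_n)=\frac nb\big(\tau_n(y)-\tau_n(x)\big).
\]
If $t_n\in I_n$, all limit points of $C_n(t_n)/n$ lie in $[x,y]$. By Proposition \ref{propLocal},
\[
\inf_{[x,y]}z_--o(1)\le Z_n^f/b\le\sup_{[x,y]}z_++o(1)\qquad\text{uniformly on }I_n .
\]
It follows that
\begin{equation}\label{eqDarboux}
\frac{y-x}{\sup_{[x,y]}z_+}\le\liminf_n\big(\tau_n(y)-\tau_n(x)\big)\le\limsup_n\big(\tau_n(y)-\tau_n(x)\big)\le\frac{y-x}{\inf_{[x,y]}z_-}.
\end{equation}
The functions $1/z_-$ and $1/z_+$ are bounded on $[x,y]$. At every continuity point of $X$ they are continuous and equal to $\mu/X$.
So they are Riemann integrable, with the same integral. Add \eqref{eqDarboux} over a partition of $[x,y]$ and let its mesh tend to zero. We get
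\[
\tau_n(y)-\tau_n(x)\to\mu\int_x^y\frac{du}{X(u)} .
\]
Take $x$ and $y$ rational and let $x\downarrow0$. By (d), $\tau_\infty(y)=\tau(y)<\infty$.

Thus $\tau$ is finite, continuous and strictly increasing on $[0,1)$. Its inverse $c$ is continuous, with $c(0)=0$ and $c(\infty)=1$.
Since $C_n(nt/b)\ge\lceil nx\rceil$ if and only if $\tau_n(x)\le t$, we obtain $C_n(nt/b)/n\to c(t)$ for every $t$.
These are distribution functions with a continuous limit, so the convergence is uniform.

\emph{The profile.}
The function $c$ is strictly increasing until it reaches $1$, and $X$ is continuous at $1$. So $X$ is continuous at $c(t)$ for all but countably many $t$.
For these $t$, Proposition \ref{propLocal} gives $Z_n^f([nt/b])/b\to X(c(t))/\mu$. The functions on the left have integral at most $1$ on $(0,\infty)$.
The limit is the derivative of the absolutely continuous function $c$, so it has integral $1$. Scheff\'e's lemma gives convergence in $L^1$.

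If $\beta_1=0$, then $X$ is continuous and $X_n\to X$ uniformly. Apply Proposition \ref{propLocal} and \eqref{eqQ} to arbitrary sequences $t_n$, along
subsequences for which $C_n(t_n)/n$ converges. This gives
\begin{equation}\label{eqFlat}
\frac1b\sup_{t\in\G}\Big|Z_n^f(t)-\frac{Q_n(t)}\mu\Big|\to0 .
\end{equation}
By \eqref{eqQ} and the first part, $Q_n([n\cdot/b])/b\to X\circ c$ uniformly on $[0,\infty)$. This proves the uniform convergence of the profile.

\emph{The width.}
Choose $t_n$ at which $Z_n^f$ is maximal. Proposition \ref{propLocal} gives $\limsup_n\sup Z_n^f/b\le\sup z_+$.
For the lower bound, fix $x\in(0,1)$. If $X$ is continuous at $x$, take $t_n=S_{\pi(\lceil nx\rceil)}$. Then $C_n(t_n)=nx+O(b)$, and $Z_n^f(t_n)/b\to z_+(x)$.
If $X$ jumps at $x$, then by (a) there are vertices $i_n$ with $\pi^{-1}(i_n)/n\to x$ and $\xi_{i_n}/b\to\Delta X(x)$.
Take $t_n=S_{i_n}+a$ in Proposition \ref{propLocal}, and then take the supremum over $a$.
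In both cases $\liminf_n\sup Z_n^f/b\ge z_+(x)$. Since $z_+(0)=z_+(1)=0$, the proof is complete.
\end{proof}

The initial subsequence was arbitrary. So when $\beta_1=0$, \eqref{eqFlat} holds in probability along the whole sequence.

\section{Application to the examples}\label{secExamples}

\subsection{Conditioned Crump--Mode--Jagers trees}\label{subsecCMJ}

\begin{proof}[Proof of Theorem \ref{thmCMJ}]
\emph{Reduction to given lives.}
Label the $n$ individuals uniformly at random, and let $\omega_i$ be the pair formed by the life and the characteristic of $i$.
Every collection of $n$ lives with $\sum\xi_i=n-1$ gives $(n-1)!$ trees. Therefore $(\omega_i)$ has the law of an i.i.d.\ sequence conditioned on
$\sum\xi_i=n-1$, and given $(\omega_i)$ the tree is $T_n$.

By the local limit theorem, the conditioned law of any $\lceil n/2\rceil$ of the $\omega_i$ has a density with respect to the unconditioned law, and this density
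is bounded uniformly in $n$. The weak law of large numbers, applied to each half, gives
\begin{equation}\label{eqLLN}
\frac1n\sum_ig(\omega_i)\to\E g(\omega)\qquad\text{in probability, for every integrable }g .
\end{equation}
We use only countably many functions $g$, and the limit law that we seek does not depend on the array. By passing to subsequences and conditioning, we may
therefore assume that the array is deterministic and that these averages converge.

The hypotheses of Theorem \ref{thmMain} then hold with $b_n=\sqrt n$ and all $\beta_i=0$. Indeed, the functions $\xi^2\ind_{\{\xi>A\}}$, with $A$ an integer, give
$\max_i\xi_i=o(\sqrt n)$. The function $\xi(\xi-1)$ gives \textbf{Degrees}. Write $\nu=\sum_j\delta_{\ell_j}$. The functions $\nu([0,x])$, $x\in\mathscr D$, and $\sum_j\ell_j$
give \textbf{Lengths}, and the functions $\nu((L,\infty))^2$ give \textbf{Large families}. In the same way, $\sum_i\psi_i(0)^2=O(n)$ and $\max_i\psi_i(0)=o(\sqrt n)$.
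The envelopes $\psi_i$ satisfy \eqref{eqPsi}, because $\E\int_L^\infty\psi\to0$ and $\E\psi(L)^2\to0$ by dominated convergence.

\emph{The characteristic.}
Let $\delta=1$ if $\G=\Z$, and let $\delta$ be the reciprocal of a positive integer if $\G=\R$. Put $E_j=\G\cap[j\delta,(j+1)\delta)$. Let $\varphi^-(j)$ and $\varphi^+(j)$ be the
infimum and the supremum of $\varphi$ on $E_j$. Approximate $\ind_{E_j}$ from above and below by continuous functions, and recall that $\sup Q_n=O_\p(\sqrt n)$.
Then \eqref{eqFlat} gives
\[
\#\{i:t-S_i\in E_j\}=\delta\,Q_n(t)/\mu+o_\p(\sqrt n),\qquad\text{uniformly in }t\in\G .
\]
The set on the left is a run. For each $j$, the arrays $(\varphi_i^\pm(j))_i$ are tame with means $\E\varphi^\pm(j)$, and a single hub contributes $o(\sqrt n)$ to them.
So Lemma \ref{lemLLN} gives, for every integer $L\ge1$ and uniformly in $t\in\G$,
\[
\frac{Q_n(t)}\mu\sum_{0\le j<L/\delta}\delta\,\E\varphi^-(j)-o_\p(\sqrt n)\ \le\ Z^\varphi(t)\ \le\
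\frac{Q_n(t)}\mu\sum_{0\le j<L/\delta}\delta\,\E\varphi^+(j)+\sqrt n\,R_n^\psi(L)+o_\p(\sqrt n).
\]
If $\G=\Z$, both sums equal $\E\int_{[0,L)}\varphi\,d\lambda$. If $\G=\R$, they converge to this value as $\delta\to0$, because c\`adl\`ag functions are Riemann integrable and
$\varphi\le\psi(0)$. Let $L\to\infty$ and use Lemma \ref{lemPast}. We obtain
\begin{equation}\label{eqChar}
\sup_{t\in\G}\Big|Z^\varphi(t)-\frac{m_\varphi}\mu Q_n(t)\Big|=o_\p(\sqrt n).
\end{equation}

\emph{The limit.}
By Vervaat's theorem \cite{Ver}, $X=\sigma\ex$. By \eqref{eqQ}, Theorem \ref{thmMain} and \eqref{eqChar}, the process $Z^\varphi([\sqrt n\,\cdot])/\sqrt n$ converges in law,
uniformly on $[0,\infty)$, to $(m_\varphi\sigma/\mu)\,\ex\circ c$. The supremum of this process is $(m_\varphi\sigma/\mu)\max\ex$.
Here $c(t)=c_0(\sigma t/\mu)$, where $c_0$ is the inverse of $x\mapsto\int_0^xdu/\ex(u)$. Jeulin's identity \cite{Jeu} states that $\ex\circ c_0$ has the law of
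$(\frac12\mathcal L(t/2),t\ge0)$. This gives the stated form of the limit.
\end{proof}

\begin{remark}
Suppose that $\mu=\infty$. Replacing every length $\ell$ by $\min(\ell,A)$ leaves the genealogy unchanged and can only decrease the birth times.
The new mean $\mu_A$ is finite and tends to infinity with $A$. After a change of units if needed, Theorem \ref{thmMain} applies to the truncated lengths.
So $C_n(t\sqrt n)/n$ is bounded above by a variable that converges in law to $c_0(\sigma t/\mu_A)$. Letting $A\to\infty$ shows that $C_n(t\sqrt n)/n\to0$ in probability.
\end{remark}

\subsection{Random graphs, multitype trees and stable trees}

\begin{proof}[Proof of Corollary \ref{corGraphs}]
We use the Boltzmann description of rooted graphs in \cite[Section 3]{PSW}. Attach to a root a Poisson collection of blocks, in which each $\mathsf K\in\mathscr B_k$, $k\ge2$,
has intensity $y^{k-1}/(k-1)!$ and is glued at its vertex $1$. Repeat this independently at every new vertex. Conditioned to have $n$ vertices and labelled uniformly,
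the resulting graph is $\mathsf G_n$ with a uniform root. By symmetry, its profile has the law of the profile seen from vertex $1$.

This is a Crump--Mode--Jagers tree on $\G=\Z$. The number of children has generating function $\exp(B'(yz)-B'(y))$. By \eqref{eqBlock}, it has mean $1$ and variance
$1+y^2B'''(y)$. The mean $\E\sum_j\ell_j$ is the constant $\mu$ of the statement. It is finite because a distance inside a block is at most $\xi$, so that $\mu\le\E\xi^2$.
The law $F$ is aperiodic because $F(\{1\})>0$. Theorem \ref{thmCMJ} with $\varphi=\ind_{[0,1)}$ gives both convergences in law.

For the moments, note that all lengths are at least $1$. So $Z_n(k)\le Q_n(k-1)$ for $k\ge1$, and $\max_kZ_n(k)\le\max W$. The walk $W$ has the same law as for unit lengths.
In that case the pending slots at any step lead to at most two consecutive generations. Hence $\max W$ is stochastically at most twice the width $w_n$ of the
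Galton--Watson tree with offspring $\xi$ conditioned to have $n$ vertices. For a critical offspring law with finite positive variance, \cite[Theorem 1.1]{ADJ} gives
$\p(w_n\ge x)\le A_1e^{-A_2x^2/n}$ for all $n$ and $x\ge0$, with constants $A_1,A_2>0$. So all powers of $\max_kZ_n(k)/\sqrt n$ are uniformly integrable.
Finally, $\E\max\ex=\sqrt{\pi/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corMulti}]
The \emph{cluster} of an individual of type $1$ is its tree of descendants when all its strict descendants of type $1$ are made sterile.
The depths of these sterile descendants form its life. For an integer $k\ge0$, let $\varphi^{(j)}(k)$ be the number of the other members of the cluster, founder included,
that have type $j$ and depth $k$. Extend $\varphi^{(j)}$ as a step function.

By the Perron--Frobenius theorem, the restriction $\mathsf M'$ of $\mathsf M$ to the types other than $1$ has spectral radius less than $1$. So below its founder, the cluster is
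a subcritical multitype forest with finite second moments. Its size has a finite second moment, and its expected number of members at depth at least $k$ decays geometrically in $k$.
This gives $\E\xi^2<\infty$, $\mu<\infty$, and both conditions on the envelopes of the $\varphi^{(j)}$.

The means $m_j=\E\sum_k\varphi^{(j)}(k)$ satisfy $m_1=1$ and $m_j=\sum_im_i\mathsf M_{ij}$ for $j\ne1$. This system has a unique solution, since $1$ is not an eigenvalue of $\mathsf M'$.
Hence $m_j=a_j/a_1$, and $\E\xi=\sum_im_i\mathsf M_{i1}=1$. We have $\sigma>0$, for otherwise $\xi=1$ almost surely and the critical multitype tree would be infinite.
The support of $F$ consists of the lengths of the first-return loops at type $1$ in the graph of $\mathsf M$. Their greatest common divisor is $1$, because $\mathsf M$ is primitive.
Theorem \ref{thmCMJ} therefore applies to each $\varphi^{(j)}$, and the convergence is joint by \eqref{eqChar}.
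\end{proof}

\begin{proof}[Proof of Corollary \ref{corStable}]
Here $b_n=n^{1/\alpha+o(1)}$, so \textbf{Scale} holds. Given its lives, the tree is $T_n$. Put the degrees in uniform order. The corresponding rescaled bridge converges to the
$\alpha$-stable bridge \cite{Duq}, whose cyclic shift at its minimum is $X$ \cite{Cha}. Let $(\beta_i)$ be the ranked jumps of the stable bridge. They satisfy $\sum_i\beta_i=\infty$.
By Kallenberg's representation and convergence theorems \cite{Kal}, the stable bridge given $(\beta_i)$ is the process $Y$ of Proposition \ref{propWalk} with $\sigma=0$,
and the limits in \textbf{Degrees} hold jointly in distribution.

By the law of large numbers, \textbf{Lengths} and the first part of \textbf{Large families} hold in probability, with $G=F$. For the second part,
\[
\E\Big[\sum_i\nu_i\big((L,\infty)\big)^2\Bigm|(\xi_i)\Big]\le F\big((L,\infty)\big)\sum_i\xi_i^2 .
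\]
So any joint subsequential limits in law of the variables $b_n^{-2}\sum_i\nu_i((L,\infty))^2$, $L=1,2,\dots$, decrease to zero almost surely as $L\to\infty$.
By Skorokhod's theorem, every subsequence has a further subsequence along which the lives can be coupled so that the four hypotheses hold almost surely.
Apply Theorem \ref{thmMain} conditionally on the lives, with $f=\ind_{\{0\}}$, and use bounded convergence. Since $F*H=H-\delta_0$, we have $\kappa_f=\sup_{k\ge1}H(\{k\})$.
\end{proof}

\begin{thebibliography}{ABST25}
\small

\bibitem[ABST25]{ABST} L.~Addario-Berry, P.~Beltran, B.~Stufler and P.~Th\'evenin,
\emph{Scaling limits of multitype Bienaym\'e trees}, arXiv:2507.23241 (2025).

\bibitem[ADJ13]{ADJ} L.~Addario-Berry, L.~Devroye and S.~Janson,
\emph{Sub-Gaussian tail bounds for the width and height of conditioned Galton--Watson trees}, Ann. Probab. \textbf{41} (2013).

\bibitem[Ald91]{Ald} D.~Aldous, \emph{The continuum random tree II: an overview},
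Stochastic Analysis (Durham, 1990), Cambridge Univ. Press, 1991.

\bibitem[AU20]{AU} O.~Angtuncio and G.~Uribe Bravo,
\emph{On the profile of trees with a given degree sequence}, arXiv:2008.12242 (2020).

\bibitem[Ber01]{Ber} J.~Bertoin,
\emph{Eternal additive coalescents and certain bridges with exchangeable increments}, Ann. Probab. \textbf{29} (2001).

\bibitem[BR21]{BR} A.~Blanc-Renaudie, \emph{Limit of trees with fixed degree sequence}, arXiv:2110.03378 (2021).

\bibitem[CD60]{CD} G.~Choquet and J.~Deny, \emph{Sur l'\'equation de convolution $\mu=\mu*\sigma$},
C. R. Acad. Sci. Paris \textbf{250} (1960).

\bibitem[Cha97]{Cha} L.~Chaumont,
\emph{Excursion normalis\'ee, m\'eandre et pont pour les processus de L\'evy stables}, Bull. Sci. Math. \textbf{121} (1997).

\bibitem[DG97]{DG} M.~Drmota and B.~Gittenberger, \emph{On the profile of random trees},
Random Structures Algorithms \textbf{10} (1997).

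\bibitem[DJ11]{DJ} L.~Devroye and S.~Janson,
\emph{Distances between pairs of vertices and vertical profile in conditioned Galton--Watson trees},
Random Structures Algorithms \textbf{38} (2011).

\bibitem[DKW91]{DKW} R.~Durrett, H.~Kesten and E.~Waymire, \emph{On weighted heights of random trees},
J. Theoret. Probab. \textbf{4} (1991).

\bibitem[Duq03]{Duq} T.~Duquesne,
\emph{A limit theorem for the contour process of conditioned Galton--Watson trees}, Ann. Probab. \textbf{31} (2003).

\bibitem[EK86]{EK} S.~N. Ethier and T.~G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem[Fel71]{Fel} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem[FF70]{FF} D.~Foata and A.~Fuchs, \emph{R\'earrangements de fonctions et d\'enombrement},
J. Combin. Theory \textbf{8} (1970).

\bibitem[Jeu85]{Jeu} T.~Jeulin,
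\emph{Application de la th\'eorie du grossissement \`a l'\'etude des temps locaux browniens},
Lecture Notes in Math. 1118, Springer, 1985.

\bibitem[JP83]{JP} K.~Joag-Dev and F.~Proschan,
\emph{Negative association of random variables, with applications}, Ann. Statist. \textbf{11} (1983).

\bibitem[Kal73]{Kal} O.~Kallenberg,
\emph{Canonical representations and convergence criteria for processes with interchangeable increments},
Z. Wahrsch. Verw. Gebiete \textbf{27} (1973).

\bibitem[Ker11]{Ker} G.~Kersting, \emph{On the height profile of a conditioned Galton--Watson tree}, arXiv:1101.3656 (2011).

\bibitem[Mie08]{Mie} G.~Miermont, \emph{Invariance principles for spatial multitype Galton--Watson trees},
Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{44} (2008).

\bibitem[PSW16]{PSW} K.~Panagiotou, B.~Stufler and K.~Weller,
\emph{Scaling limits of random graphs from subcritical classes}, Ann. Probab. \textbf{44} (2016); arXiv:1411.1865.

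\bibitem[Sag95]{Sag} S.~Sagitov, \emph{A key limit theorem for critical branching processes},
Stochastic Process. Appl. \textbf{56} (1995).

\bibitem[SS18]{SS} E.~Schertzer and F.~Simatos,
\emph{Height and contour processes of Crump--Mode--Jagers forests (I): general distribution and scaling limits in the case of short edges},
Electron. J. Probab. \textbf{23} (2018).

\bibitem[TK89]{TK} B.~M. Troutman and M.~R. Karlinger,
\emph{Predictors of the peak width for networks with exponential links}, Stochastic Hydrol. Hydraul. \textbf{3} (1989).

\bibitem[Ver79]{Ver} W.~Vervaat, \emph{A relation between Brownian bridge and Brownian excursion}, Ann. Probab. \textbf{7} (1979).

\end{thebibliography}
\end{document}
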